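\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\sN}{\mathfrak N}
\newcommand{\sS}{\mathfrak S}
\newcommand{\dC}{\mathbb C}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Characteristic functions and unitary operators]
{Characteristic functions of almost solvable extensions: a short solution of the inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

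\section{Introduction}

Throughout the paper $A$ stands for a closed, densely defined symmetric operator with equal, possibly infinite, deficiency indices in a Hilbert space $H$. V.~Derkach and M.~Malamud \cite{DM} (see also \cite{DM92}) expressed the characteristic function of an almost solvable extension of $A$ through the Weyl function, and described all operator functions that arise in this way \cite[Theorem~6.8]{DM}. Our aim is a short and self-contained proof of this description. We begin with the objects involved (see \cite{Koc}, \cite{DM}).

\begin{definition}
A boundary triplet $\{\cH,\Gamma_0,\Gamma_1\}$ for $A^*$ consists of a Hilbert space $\cH$ and a linear surjection $(\Gamma_0,\Gamma_1):\dom A^*\to\cH\oplus\cH$ such that
\begin{equation}\label{green}
(A^*f,g)-(f,A^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g),
\qquad f,g\in\dom A^*.
\end{equation}
The restriction of $A^*$ to $\ker\Gamma_0$ is denoted by $A_0$. The Weyl function of the triplet is given by
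\[
M(z)\Gamma_0f=\Gamma_1f\qquad (f\in\ker(A^*-z),\ z\in\rho(A_0)).
\]
\end{definition}

\begin{definition}
For a closed operator $B$ in $\cH$, let $A_B$ be the restriction of $A^*$ by the condition $\Gamma_1f=B\Gamma_0f$. The extensions $A_B$ with bounded, everywhere defined $B$ are called almost solvable.
\end{definition}

In Section~\ref{S2} the few properties of $M(z)$ that we need are derived from \eqref{green}.

Section~\ref{S3} contains the main result, Theorem~\ref{main}. It characterizes the functions
\[
W(z)=I+2iK^*(B^*-M(z))^{-1}KJ,\qquad \Im B=KJK^*,\quad \ker K^*=\{0\},
\]
by four conditions on a linear-fractional transform $V$ of $W$. The dimensions and the signature operator $J$ are arbitrary. One of the conditions is printed in \cite{DM} for vectors of a space $\cE$, but has to be read on its completion $\cE_-$. Example~\ref{ex} shows that the statement is false otherwise.

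The proof in \cite{DM} works in the kernel space of Kre\u{\i}n and Langer \cite{KL}. It constructs two self-adjoint extensions there, proves that they are transversal, and estimates the boundary maps. Both the density of $\dom A$ and the necessity of the conditions at infinity are taken from \cite{KL}. One can also deduce the theorem from the later realizations of Nevanlinna functions as Weyl functions. These use operator measures and their dilations \cite{GKMT}, \cite{DHMS}, reproducing kernel spaces \cite{DM95}, \cite[Chapter~4]{BHS}, or unitary colligations and boundary relations \cite{BHS09}. The shortest route known to us has three stages. First one represents $V$ through the resolvent of a self-adjoint relation \cite{KL}, \cite{LT}. Then one translates the conditions at infinity by means of its spectral measure. Finally one builds a triplet from the resolvent, as is done by Posilicano \cite[Theorem~3.1]{Pos} and Behrndt \cite[Theorem~3.6]{Beh}.

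Our construction uses no measure and no auxiliary self-adjoint operator or relation. The Taylor coefficients of $V$ give a unitary operator $U$ in a space $H\supset\cH$, and $A^*$ is written down at once:
\[
A^*(Uu-v)=i(Uu+v),\qquad u-v\in\cH .
\]
The boundary values are essentially the difference and the sum of $u$ and $v$. One algebraic identity then identifies the adjoint and proves the Green formula, while surjectivity and the Weyl function can be read off. The only analytic point is that the formula defines a single-valued operator, and this takes two one-line estimates.

The ingredients are classical. The construction of $U$ is Naimark's \cite{Nai}, \cite[Section~I.7]{SNF}, and we reproduce it in full. The coordinates $u,v$ come from von Neumann's Cayley transform. The resulting triplet is, up to normalization, that of \cite{Koc}, \cite{Pos}, \cite{Beh}, and the implication \eqref{key} below corresponds to the density criterion used in \cite[Section~3]{Pos}. The simplification consists in carrying out the whole argument in these coordinates.

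Section~\ref{S4} is independent of Section~\ref{S3}. It derives another principal result of \cite{DM}, the criterion of resolvent comparability, from a single identity.

The following notation is used:
\begin{itemize}
\item $\dC_+$ is the open upper half-plane, and $\sN_z=\ker(A^*-z)$;
\item $[\cE,\cH]$ is the space of bounded operators from $\cE$ to $\cH$, and $[\cH]=[\cH,\cH]$;
\item ``invertible'' means having a bounded, everywhere defined inverse, and $\rho(\cdot)$ is the resolvent set;
\item $(R)$ is the class of holomorphic functions $V$ on $\dC_+$ whose values are bounded operators with $\Im V(z)\ge0$;
\item $\dom A^*$ carries the graph norm, and inner products are linear in the first argument.
\end{itemize}

\section{The Weyl function and its behavior at infinity}\label{S2}

The statements of this section are well known. We prove them so that nothing from the theory of boundary triplets has to be quoted. Fix a boundary triplet $\{\cH,\Gamma_0,\Gamma_1\}$ for $A^*$.

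\begin{lemma}\label{basic}
The maps $\Gamma_0,\Gamma_1$ are bounded and vanish on $\dom A$. Moreover, $A_0^*=A_0$, and $(A_B)^*=A_{B^*}$ for $B\in[\cH]$.
\end{lemma}

\begin{proof}
By surjectivity and \eqref{green}, each functional $f\mapsto(\Gamma_jf,h)$ has the form $(A^*f,g)-(f,A^*g)$ with some $g\in\dom A^*$. So it is continuous and vanishes on $\dom A$. The closed graph theorem gives the first claim. It follows that $A_0^*$ and $(A_B)^*$ are the restrictions of $A^*$ to those $g$ for which the right side of \eqref{green} vanishes for all $f\in\dom A_0$, respectively all $f\in\dom A_B$. By surjectivity this means $\Gamma_0g=0$, respectively $\Gamma_1g=B^*\Gamma_0g$.
\end{proof}

\begin{lemma}\label{split}
Let $D:\dom A^*\to\cH$ be a bounded surjection, and let $\ran(A^*-z)=H$. Then $z\in\rho(A^*|_{\ker D})$ if and only if $D|_{\sN_z}$ is invertible.
\end{lemma}

\begin{proof}
The bijectivity of either of the maps $(A^*-z)|_{\ker D}$ and $D|_{\sN_z}$ is equivalent to $\dom A^*=\ker D\dotplus\sN_z$. The inverses are bounded by the open mapping theorem.
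\end{proof}

Thus $\gamma(z)=(\Gamma_0|_{\sN_z})^{-1}$ and $M(z)=\Gamma_1\gamma(z)$ are well defined and bounded for $z\in\rho(A_0)$. For $z,\zeta\in\rho(A_0)$ we have
\begin{align}
\gamma(z)&=(A_0-\zeta)(A_0-z)^{-1}\gamma(\zeta),\label{gamma}\\
M(z)-M(\zeta)^*&=(z-\bar\zeta)\gamma(\zeta)^*\gamma(z).\label{Q}
\end{align}
Indeed, $\gamma(z)h-\gamma(\zeta)h$ lies in $\dom A_0$ and is sent by $A_0-z$ to $(z-\zeta)\gamma(\zeta)h$, which gives \eqref{gamma}. Formula \eqref{Q} is \eqref{green} for $f\in\sN_z$, $g\in\sN_\zeta$. Together they say that $M$ is a $Q$-function, which is \cite[Theorem~3.8]{DM}.

\begin{proposition}\label{infty}
The function $M$ belongs to $(R)$, and $\Im M(i)$ is invertible. As $y\uparrow\infty$,
\[
y^{-1}M(iy)h\to0,\qquad y(\Im M(iy)h,h)\to\infty\qquad(h\in\cH\setminus\{0\}).
\]
\end{proposition}

\begin{proof}
By \eqref{gamma} and \eqref{Q}, $M$ is holomorphic and $\Im M(z)=\Im z\cdot\gamma(z)^*\gamma(z)$. This gives the first two claims.

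Put $f_y=\gamma(iy)h$. For $y\ge1$ the operators $(A_0-i)(A_0-iy)^{-1}$ are contractions. They tend to zero on $\dom A_0$, hence on $H$. Therefore $f_y\to0$, and
\[
M(iy)h=M(i)^*h+i(y+1)\gamma(i)^*f_y=o(y).
\]
Next choose $g$ with $\Gamma_0g=0$, $\Gamma_1g=h$. By \eqref{green},
\[
\|h\|^2=(A^*g+iyg,f_y)\le(\|A^*g\|+y\|g\|)\,\|f_y\|,
\]
so $\liminf y\|f_y\|\ge\|h\|^2/\|g\|$. We may add to $g$ any vector of the dense set $\dom A$, and so make $\|g\|$ arbitrarily small. Hence $y(\Im M(iy)h,h)=y^2\|f_y\|^2\to\infty$.
\end{proof}

\section{Characteristic functions and the inverse problem}\label{S3}

\subsection{The class $\Lambda_J^0$}
Let $\cE$ be a Hilbert space, let $J=J^*=J^{-1}\in[\cE]$, and let $Z\subset\dC_+$ be a nonempty open set.

\begin{definition}[\cite{DM}]\label{class}
A function $W:Z\to[\cE]$ belongs to $\Lambda_J^0$ if there are an operator $A$, a boundary triplet for $A^*$ with Weyl function $M$, and operators $B\in[\cH]$, $K\in[\cE,\cH]$ with $\Im B=KJK^*$ and $\ker K^*=\{0\}$, such that for $z\in Z$ the operator $B^*-M(z)$ is invertible and
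\begin{equation}\label{W}
W(z)=I+2iK^*(B^*-M(z))^{-1}KJ .
\end{equation}
\end{definition}

\begin{remark}\label{shtraus}
Here is why \eqref{W} is the characteristic function of $A_B$. By Lemma~\ref{split} with $D=B^*\Gamma_0-\Gamma_1$, the operator $B^*-M(z)$ is invertible exactly when $z\in\rho(A_{B^*})$. Let $f\in\dom A_B$ and $(A_{B^*}-z)g=(A_B-z)f$. Then $g-f\in\sN_z$, so
\[
(B^*-M(z))\Gamma_0(g-f)=(B^*\Gamma_0-\Gamma_1)(g-f)=2iKJK^*\Gamma_0f .
\]
Hence $K^*\Gamma_0g=W(z)K^*\Gamma_0f$. This is the defining relation of Shtraus \cite{Str} for the boundary operators $K^*\Gamma_0$ of $A_B$ and $-A_{B^*}$. Their ranges are dense when $\ker K=\{0\}$.
\end{remark}

When $I+W(z)$ is invertible, put
\begin{equation}\label{V}
V(z)=-i(W(z)-I)(W(z)+I)^{-1}J .
\end{equation}
Equivalently, $I-iV(z)J=2(I+W(z))^{-1}$. The next lemma is the usual algebraic passage between $W$ and $V$ (cf.\ \cite[Section~6.2]{DM}).

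\begin{lemma}\label{reduce}
$W\in\Lambda_J^0$ if and only if $I+W(z)$ is invertible on $Z$ and
\begin{equation}\label{KNK}
V(z)=K^*N(z)K\qquad(z\in Z),
\end{equation}
where $N$ is the Weyl function of some boundary triplet and $K\in[\cE,\cH]$ has dense range.
\end{lemma}

\begin{proof}
Let $\Im B=KJK^*$. The substitution
\[
(\Gamma_0,\Gamma_1)\mapsto\bigl((\Re B)\Gamma_0-\Gamma_1,\ \Gamma_0\bigr)
\]
is invertible and preserves the right side of \eqref{green}. So it permutes the boundary triplets for $A^*$ with the space $\cH$, and it replaces $M$ by $N=(\Re B-M)^{-1}$. For $X=iN(z)KJ$ we have
\[
I-XK^*=N(z)(B^*-M(z)),\qquad I-K^*X=I-iK^*N(z)KJ .
\]
The operators $I-XK^*$ and $I-K^*X$ are invertible simultaneously, and then
\[
(I-K^*X)^{-1}=I+K^*(I-XK^*)^{-1}X=I+iK^*(B^*-M(z))^{-1}KJ .
\]
Thus \eqref{W} is equivalent to $I+W(z)=2(I-K^*X)^{-1}$, that is, to \eqref{KNK}. Every pair $N,K$ occurs in this way, since one can take $B=iKJK^*$.
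\end{proof}

\subsection{Description of the class}
Let $V\in(R)$ take values in $[\cE]$. By Harnack's inequality the seminorms $(\Im V(z)e,e)^{1/2}$, $z\in\dC_+$, are mutually equivalent. Let $\cE_-$ be the completion of $\cE$, modulo null vectors, with respect to
\[
\|e\|_-^2=(\Im V(i)e,e).
\]
Each form $(\Im V(z)e,e)$ extends to $\cE_-$ by continuity. Let $\cE_+\subset\cE$ be the space dual to $\cE_-$. The inclusion $V(z)\in[\cE_-,\cE_+]$ means that
\[
|(V(z)e,e')|\le c(z)\|e\|_-\|e'\|_-\qquad(e,e'\in\cE).
\]

\begin{theorem}[Derkach--Malamud]\label{main}
A holomorphic function $W:Z\to[\cE]$ belongs to $\Lambda_J^0$ if and only if $I+W(z)$ is invertible on $Z$ and the function \eqref{V} has a holomorphic extension to $\dC_+$ such that
\begin{itemize}
\item[\rm(a)] $V\in(R)$;
\item[\rm(b)] $y^{-1}V(iy)\to0$ as $y\uparrow\infty$;
\item[\rm(c)] $y(\Im V(iy)e,e)\to\infty$ as $y\uparrow\infty$, for every $e\in\cE_-\setminus\{0\}$;
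\item[\rm(d)] $V(z)\in[\cE_-,\cE_+]$ for $z\in Z$.
\end{itemize}
The limit in {\rm(b)} may be taken in either the weak or the strong sense, and it suffices to have {\rm(d)} at one point.
\end{theorem}

\begin{proof}
\emph{Necessity.} Extend $V$ to $\dC_+$ by \eqref{KNK} and apply Proposition~\ref{infty} to $N$. This gives (a), and (b) in the strong sense. Since $\Im N(i)$ is invertible, $\|e\|_-$ is equivalent to $\|Ke\|$, which gives (d). It also shows that $K$ extends to an isomorphism of $\cE_-$ onto $\cH$. So (c) follows from the last assertion of Proposition~\ref{infty}.

\emph{Sufficiency.} We have to obtain \eqref{KNK}. Put $w=(z-i)/(z+i)$.

\emph{Step 1. A unitary operator.} Expand $V$ in the disc $|w|<1$:
\[
V(z)=\Re V(i)+i\Bigl(c_0+2\sum_{n\ge1}c_nw^n\Bigr),\qquad c_0=\Im V(i),
\]
and set $c_{-n}=c_n^*$. At $w=re^{it}$ we have $\Im V=\sum_{n\in\mathbb Z}c_nr^{|n|}e^{int}$. For a finitely supported sequence $p=(p_j)_{j\in\mathbb Z}$ in $\cE$, put $\hat p(t)=\sum p_je^{-ijt}$. By (a), integration over the circle $|w|=r$ gives
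\[
\sum_{j,k}r^{|j-k|}(c_{j-k}p_j,p_k)
=\frac1{2\pi}\int_0^{2\pi}\bigl((\Im V)\hat p(t),\hat p(t)\bigr)\,dt\ge0 .
\]
Letting $r\uparrow1$, we see that the form $\sum_{j,k}(c_{j-k}p_j,q_k)$ is nonnegative. Let $H$ be the Hilbert space obtained from it by factoring out null vectors and completing. The shift $(Up)_j=p_{j-1}$ defines a unitary operator in $H$. Let $Ke$ be the sequence with $e$ at the place $0$ and zeros elsewhere. The vectors $U^nKe$ $(n\in\mathbb Z,\ e\in\cE)$ span a dense subspace of $H$, and $K^*U^nK=c_n$. Therefore
\begin{equation}\label{rep}
V(z)=\Re V(i)+iK^*(I+wU)(I-wU)^{-1}K .
\end{equation}
Since $\|Ke\|=\|e\|_-$, the operator $K$ identifies $\cE_-$ with the subspace $\cH=\overline{\ran K}$ of $H$. By \eqref{rep} and (d) at one point, the form of $\Re V(i)$ is bounded on $\cE_-$. So
\begin{equation}\label{C}
\Re V(i)=K^*CK\quad\text{with some}\quad C=C^*\in[\cH].
\end{equation}

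\emph{Step 2. The conditions at infinity.} We claim that for $u\in H$
\begin{equation}\label{key}
(I-U)u\in\cH\quad\Longrightarrow\quad u=0 .
\end{equation}
The point $w=r\in(0,1)$ corresponds to $z=iy$ with $y=(1+r)/(1-r)$. For $h\in\cH=\cE_-$ put $x=(I-rU)^{-1}h$. By \eqref{rep} and continuity,
\[
(\Im V(iy)h,h)=\Re\bigl((I+rU)x,(I-rU)x\bigr)=(1-r^2)\|x\|^2 .
\]
First take $h=(I-U)u$. Then $x=u-(1-r)(I-rU)^{-1}Uu$, so $\|x\|\le2\|u\|$ and
\[
y(\Im V(iy)h,h)=(1+r)^2\|x\|^2\le16\|u\|^2 .
\]
By (c) we get $h=0$, that is, $Uu=u$. Now take $h=Ke$ with $e\in\cE$. Then $(U^nKe,u)=(h,u)=(1-r)(x,u)$, so
\[
|(U^nKe,u)|^2\le(1-r)^2\|x\|^2\|u\|^2=y^{-1}(\Im V(iy)e,e)\,\|u\|^2 .
\]
The right side tends to zero by the weak form of (b). Thus $u$ is orthogonal to all $U^nKe$, and \eqref{key} follows.

\emph{Step 3. The operator and the triplet.} The map
\[
(u,v)\mapsto(f,f')=\bigl(Uu-v,\ i(Uu+v)\bigr)
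\]
is an isomorphism of $H\oplus H$ onto itself. Consider the closed subspaces
\[
G_0=\{(f,f'):u=v\perp\cH\}\ \subset\ G=\{(f,f'):u-v\in\cH\}.
\]
If $(g,g')$ corresponds to $(u_1,v_1)$, then, because $U$ is unitary,
\begin{equation}\label{id}
\begin{split}
(f',g)-(f,g')&=2i\bigl[(u,u_1)-(v,v_1)\bigr]\\
&=\bigl(i(u+v),u_1-v_1\bigr)-\bigl(u-v,i(u_1+v_1)\bigr).
\end{split}
\end{equation}
By the first equality, $(f',g)=(f,g')$ for all $(g,g')\in G_0$ if and only if $(f,f')\in G$. By \eqref{key}, $G$ is the graph of an operator: if $f=0$, then $(I-U)u=u-v\in\cH$, so $u=v=0$. Hence $G_0$ is the graph of a closed symmetric operator $A$. Its domain is dense, since $f'\perp\dom A$ implies $(0,f')\in G$. Thus $G$ is the graph of $A^*$.

Let $P$ be the orthogonal projection onto $\cH$. For $(f,f')\in G$ set
\[
\Gamma_0f=u-v,\qquad \Gamma_1f=C(u-v)+iP(u+v).
\]
Since $C=C^*$, identity \eqref{id} is the Green formula \eqref{green}. The map $(\Gamma_0,\Gamma_1)$ is onto, as one sees by taking $u,v\in\cH$. So we have a boundary triplet. (In particular, the deficiency indices of $A$ are equal, by the proof of Lemma~\ref{basic}.)

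Finally, $(A^*-z)f=(z+i)(v-wUu)$. So for $f\in\sN_z$ we have $u\mp v=(I\mp wU)u$, and the Weyl function is
\[
N(z)=C+iP(I+wU)(I-wU)^{-1}\big|_{\cH}.
\]
By \eqref{rep} and \eqref{C}, $V=K^*NK$. Lemma~\ref{reduce} completes the proof.
\end{proof}

\subsection{Comments on the hypotheses}

\begin{remark}
If $\cE$ is separable, so is $H$. Also $\ker K=\ker\Im V(i)$. If this kernel is trivial, as it is under the hypotheses of \cite[Theorem~6.8]{DM}, then $B=iKJK^*$ satisfies $\ker\Im B=\{0\}$, and the boundary operators of Remark~\ref{shtraus} have dense ranges.

If $Z$ is connected, it is enough to know \eqref{V} near one point, because the identities $(I-iVJ)(I+W)=(I+W)(I-iVJ)=2I$ extend analytically to $Z$. For a function given on a domain $Z_W\not\subset\dC_+$ one takes $Z=Z_W\cap\dC_+$; formula \eqref{W} then persists under analytic continuation of its two sides.
\end{remark}

In \cite{DM} condition (c) is written for $e\in\cE$, although the defect subspaces in the proof given there are copies of $\cE_-$. The two readings agree when $\Im V(i)$ is invertible. In general $\cE_-$ cannot be replaced by $\cE$.

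\begin{example}\label{ex}
Let $\cE=L^2(0,1)$ and $J=I$. Let $T$ be multiplication by the independent variable, and let $P_1$ be the orthogonal projection onto the constants. Put
\[
V(z)=T\bigl(i(I-P_1)-z^{-1}P_1\bigr)T,\qquad W=2(I-iV)^{-1}-I .
\]
Then $\|e\|_-=\|Te\|$, conditions (a), (b), (d) hold, and
\[
y(\Im V(iy)e,e)=y\|(I-P_1)Te\|^2+\|P_1Te\|^2 .
\]
This tends to infinity for every nonzero $e\in\cE$, because $1/t\notin L^2(0,1)$. However, $T$ extends to a unitary map of $\cE_-$ onto $L^2(0,1)$, and for the vector $e\in\cE_-$ with $Te=1$ the expression equals $1$. By the necessity part of Theorem~\ref{main}, $W\notin\Lambda_J^0$.
\end{example}

\begin{remark}
Condition (c) is responsible only for the density of $\dom A$. Without it, the second half of Step~2 still gives $\ker(I-U)=\{0\}$. So $G_0$ is still the graph of a symmetric operator, and $G$ is its adjoint linear relation. With $\Gamma_0,\Gamma_1$ defined on $G$, Step~3 again yields \eqref{KNK}. Thus the same proof covers the literal hypotheses of \cite{DM} if nondensely defined operators are admitted.
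\end{remark}

\section{Resolvent comparability of extensions}\label{S4}

Let $\sS$ be an operator ideal, for instance a Schatten class. We use only its stability under multiplication by bounded operators between Hilbert spaces. Fix a boundary triplet $\{\cH,\Gamma_0,\Gamma_1\}$ for $A^*$.

\begin{theorem}\label{comp}
Let $B_1,B_2$ be closed operators in $\cH$, and let $z\in\rho(A_{B_1})\cap\rho(A_{B_2})$. If $X\in[\cH]$ and both operators $B_j-X$ are invertible, then
\[
(A_{B_1}-z)^{-1}-(A_{B_2}-z)^{-1}\in\sS
\iff
(B_1-X)^{-1}-(B_2-X)^{-1}\in\sS .
\]
One may take $X=\zeta I$ with $\zeta\in\rho(B_1)\cap\rho(B_2)$, or $X=M(z)$ if $z\in\rho(A_0)$.
\end{theorem}

\begin{proof}
Put
\[
R_j=(A_{B_j}-z)^{-1},\quad T_j=(B_j-X)^{-1},\quad
L=\Gamma_1-X\Gamma_0,\quad D_j=\Gamma_0-T_jL .
\]
Then $\ker D_j=\dom A_{B_j}$. Hence $D_jR_j=0$ and
\begin{equation}\label{diff}
D_2(R_1-R_2)=(D_2-D_1)R_1=(T_1-T_2)LR_1 .
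\end{equation}
Each map $(D_j,L)$ is onto $\cH\oplus\cH$. So $LR_1:H\to\cH$ is a bounded surjection and has a bounded right inverse. Further, $\ran(R_1-R_2)\subset\sN_z$, and $D_2|_{\sN_z}$ is invertible by Lemma~\ref{split}. By \eqref{diff}, each of the operators $R_1-R_2$ and $T_1-T_2$ is therefore obtained from the other by multiplying by bounded operators.

It remains to check that $B_j-M(z)$ is invertible if $z\in\rho(A_0)$. The surjection $L=\Gamma_1-M(z)\Gamma_0$ vanishes on $\sN_z$, and $\dom A^*=\dom A_{B_j}\dotplus\sN_z$. So $\ran(B_j-M(z))=L(\dom A_{B_j})=\cH$. If $(B_j-M(z))h=0$, then $\gamma(z)h\in\ker(A_{B_j}-z)$, so $h=0$. The inverse is bounded by the closed graph theorem.
\end{proof}

\begin{remark}
The two choices of $X$ give Theorem~4.6 and Proposition~4.5 of \cite{DM}, respectively. The usual proof (see, e.g., \cite[Section~2.5]{MN}) passes through Kre\u{\i}n's resolvent formula and then removes $M(z)$. Identity \eqref{diff} replaces both steps.
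\end{remark}

\begin{thebibliography}{99}

\bibitem{Beh} J.~Behrndt, \emph{A class of nonlinear elliptic boundary value problems}, arXiv:0812.4117.

\bibitem{BHS09} J.~Behrndt, S.~Hassi, H.~de Snoo, \emph{Boundary relations, unitary colligations, and functional models}, Complex Anal. Oper. Theory \textbf{3} (2009), 57--98.

\bibitem{BHS} J.~Behrndt, S.~Hassi, H.~de Snoo, \emph{Boundary Value Problems, Weyl Functions, and Differential Operators}, Birkh\"auser, 2020.

\bibitem{DHMS} V.~Derkach, S.~Hassi, M.~Malamud, H.~de Snoo, \emph{Boundary relations and their Weyl families}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5351--5400.

\bibitem{DM} V.~Derkach, M.~Malamud, \emph{Weyl function of a Hermitian operator and its connection with characteristic function}, arXiv:1503.08956.

\bibitem{DM92} V.~Derkach, M.~Malamud, \emph{Characteristic functions of almost solvable extensions of Hermitian operators}, Ukrainian Math. J. \textbf{44} (1992), 379--401.

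\bibitem{DM95} V.~Derkach, M.~Malamud, \emph{The extension theory of Hermitian operators and the moment problem}, J. Math. Sci. \textbf{73} (1995), 141--242.

\bibitem{GKMT} F.~Gesztesy, N.~J.~Kalton, K.~A.~Makarov, E.~Tsekanovskii, \emph{Some applications of operator-valued Herglotz functions}, arXiv:math/9802103.

\bibitem{Koc} A.~N.~Kochubei, \emph{Extensions of symmetric operators and symmetric binary relations}, Math. Notes \textbf{17} (1975), 25--28.

\bibitem{KL} M.~G.~Kre\u{\i}n, H.~Langer, \emph{\"Uber die $Q$-Funktion eines $\pi$-hermiteschen Operators im Raume $\Pi_\kappa$}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 191--230.

\bibitem{LT} H.~Langer, B.~Textorius, \emph{On generalized resolvents and $Q$-functions of symmetric linear relations (subspaces) in Hilbert space}, Pacific J. Math. \textbf{72} (1977), 135--165.

\bibitem{MN} M.~Malamud, H.~Neidhardt, \emph{On the unitary equivalence of absolutely continuous parts of self-adjoint extensions}, arXiv:0907.0650.

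\bibitem{Nai} M.~A.~Naimark, \emph{Positive definite operator functions on a commutative group}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{7} (1943), 237--244.

\bibitem{Pos} A.~Posilicano, \emph{Boundary triples and Weyl functions for singular perturbations of self-adjoint operators}, arXiv:math/0309077.

\bibitem{Str} A.~V.~Shtraus, \emph{Characteristic functions of linear operators}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{24} (1960), 43--74.

\bibitem{SNF} B.~Sz.-Nagy, C.~Foia\c{s}, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\end{thebibliography}

\end{document}
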